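\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\undim}{\underline{dim}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\lto}{\rightsquigarrow}
\newcommand{\wt}{\widetilde}

\title[Maximal green sequences for arbitrary potentials]{Maximal green sequences for arbitrary potentials, and their maximal length in types $A$ and $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

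\begin{abstract}
Igusa proved that, for a quiver of finite type with a nondegenerate potential, maximal green sequences correspond to complete forward hom-orthogonal sequences and to generic green paths. We determine exactly when this theorem holds. For any quiver with a maximal green sequence, over any field, it holds if and only if the potential is nondegenerate. For a degenerate potential, not even one maximal green sequence comes from a complete forward hom-orthogonal sequence. Consequently, nondegeneracy can be tested along a single maximal green sequence.

We also prove the Igusa--Todorov conjecture on the longest maximal green sequence for all cluster-tilted algebras of types $A_n$ and $D_n$, with explicit formulas for the length.
\end{abstract}

\maketitle

\section{Introduction}

Igusa \cite{I} showed that three descriptions of a maximal green sequence (MGS) agree for a quiver of finite type with a nondegenerate potential. In an appendix, he and Todorov conjectured that the longest MGS of such a quiver comes from a tilted algebra. This paper finds the exact range of validity of the theorem and proves the conjecture for both infinite families of Dynkin diagrams.

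Modules are always finite dimensional and nilpotent. A \emph{brick} is a module whose endomorphism ring is a division ring. The other terms in the following statement are defined in Sections 2 and 3.

\begin{thm}\label{main}
Let $Q$ be a quiver with $n$ vertices and no loops or $2$-cycles, and let $W$ be any potential on $Q$ over any field $K$. Consider the following conditions on a sequence $\beta_1,\dots,\beta_m$ in $\mathbb N^n$.
\begin{enumerate}
\item It is the sequence of $c$-vectors of an MGS of $Q$.
\item It is the sequence of dimension vectors of a complete forward hom-orthogonal sequence of bricks over the Jacobian algebra $J(Q,W)$.
\item Some generic green path $\gamma$ meets walls only at times $t_1<\dots<t_m$, and $\gamma(t_s)\in D(M_s)$ for bricks $M_s$ with $\undim M_s=\beta_s$.
\end{enumerate}
{\rm(a)} If $W$ is nondegenerate, the three conditions are equivalent.

\noindent{\rm(b)} If a single sequence satisfies both {\rm(1)} and {\rm(2)}, then $W$ is nondegenerate.
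\end{thm}

Apart from the generality of the field, part (a) can be assembled from the literature. Nagao \cite{N} attaches a chain of torsion classes to a green sequence. Demonet's appendix to \cite{KD} relates such chains to hom-orthogonal sequences, and Br\"ustle, Smith and Treffinger \cite{BST} relate them to green paths. Li and Qu \cite{LQ} treat infinite chains. We include a proof of (a) because its steps are needed for (b). Part (b) is, to our knowledge, new. It replaces the infinitely many conditions defining nondegeneracy by finitely many.

\begin{cor}\label{test}
Let $(k_1,\dots,k_m)$ be an MGS of $Q$. A potential $W$ is nondegenerate if and only if the mutations $\mu_{k_1},\dots,\mu_{k_m}$ can be applied to $(Q,W)$ in turn. Over every infinite field, $Q$ has a nondegenerate potential with finitely many terms.
\end{cor}

For comparison, the general existence theorem \cite[Corollary 7.4]{DWZ} requires an uncountable field and allows infinitely many terms.

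Now let $\Lambda$ be cluster-tilted of finite representation type. It is the relation-extension of a tilted algebra $\Gamma$ \cite{ABS}, usually in several ways. Igusa and Todorov conjectured that the indecomposable $\Gamma$-modules form an MGS, and that a longest MGS arises in this way. Nasr-Isfahani \cite{NI} proved the first assertion. He observed that the second requires a suitable choice of $\Gamma$, and posed it in that form \cite[Conjecture 3.4]{NI}. It was known for hereditary algebras \cite{BDP}, for oriented cycles \cite{AI}, and in examples \cite{I,NI}.

\begin{thm}\label{conj}
Let $\Lambda$ be a cluster-tilted algebra of type $A_n$ or $D_n$ over an algebraically closed field, with quiver $Q$. There is a tilted algebra $\Gamma$ with relation-extension $\Lambda$ whose number of indecomposable modules equals the maximal length $\ell(Q)$ of an MGS of $Q$. In type $A_n$,
\[
\ell(Q)=\binom{n+1}2-\sum_\Delta b_\Delta c_\Delta .
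\]
Here $\Delta$ runs over the $3$-cycles of $Q$. Deleting the arrows of $\Delta$ leaves three components, and $b_\Delta,c_\Delta$ are the numbers of vertices in the two smallest.
\end{thm}

The formula for type $D_n$ is Theorem \ref{thmD}. We do not settle the conjecture for the finitely many algebras of types $E_6,E_7,E_8$.

Section 2 compares conditions (1) and (2). Section 3 treats (3) and proves Theorem \ref{main}(b). Section 4 proves Theorem \ref{conj}.

As an example, take the cycle $3\to2\to1\to3$ and let $W$ be the $r$th power of this cycle, over $\mathbb C$. Write uniserial modules from top to socle. For $r=1$ the potential is nondegenerate, and $3,32,2,21,1$ is a complete forward hom-orthogonal sequence. It has the maximal length $\binom42-1=5$. For $r\ge2$ the potential is degenerate, and the brick $321$ can be inserted. The vector $(1,1,1)$ is not a $c$-vector. Theorem \ref{main}(b) says that for $r\ge2$ every complete sequence fails to match an MGS. For a larger example of Theorem \ref{conj}, the quivers of type $A_9$ studied by Garver and Igusa in \cite{I} give $45-(1+3+3+1)=37$, which agrees with their computation.

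\section{Forward hom-orthogonal sequences}

\subsection{Definitions and first properties}

In this section and the next, a \emph{QP} is a finite quiver without loops together with a potential whose cycles have length at least $3$. We allow $2$-cycles. Its matrix $B$ has entries $b_{ij}=\#(i\to j)-\#(j\to i)$. We use the following facts from \cite{DWZ}. The mutation $\mu_k$ \emph{can be applied} when $k$ lies on no $2$-cycle. It is an involution up to right-equivalence, and it changes $B$ by matrix mutation. A QP is \emph{nondegenerate} if no sequence of mutations produces a $2$-cycle. Every skew-symmetric integer matrix is the matrix of a nondegenerate QP over $\mathbb C$.

Let $\varphi_k^\pm$ be the linear involution of $\mathbb R^n$ which replaces the coordinate $x_k$ by
\[
-x_k+\sum_j[\pm b_{kj}]_+x_j,\qquad [b]_+=\max(b,0).
\]
It is always formed with the current exchange matrix. The \emph{$c$-matrix} $C$ is initially the identity. Each of its columns is nonnegative (\emph{green}) or nonpositive (\emph{red}) \cite{DWZ2}. Mutation at $k$ replaces $C$ by $C\varphi_k^+$ if column $k$ is green, and by $C\varphi_k^-$ if it is red \cite[Proposition 1.3]{NZ}. So a green sequence $k_1,k_2,\dots$ has $c$-matrices and $c$-vectors
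\begin{equation}\label{cvec}
C_s=\varphi^+_{k_1}\cdots\varphi^+_{k_s},\qquad \beta_s=C_{s-1}e_{k_s}=-C_se_{k_s}.
\end{equation}
It is \emph{maximal} if all columns of the last matrix $C_m$ are red. In that case $C_m=-P$ for a permutation matrix $P$, and the last exchange matrix is $P^TBP$ \cite[Proposition 2.10]{BDP}.

\begin{defn}
A sequence of bricks $M_1,\dots,M_m$ is \emph{weakly forward hom-orthogonal} (weakly FHO) if $\Hom(M_s,M_t)=0$ for $s<t$. It \emph{captures} a module $X$ if
\[
\Hom(M_s,X)\ne0\quad\text{and}\quad\Hom(X,M_t)\ne0\quad\text{for some }s\le t .
\]
It is a \emph{complete FHO sequence} if it captures every nonzero module.
\end{defn}

A module is captured exactly when it cannot be inserted into the sequence. A shortest nonzero module that can be inserted at a given place is a brick. So the definition agrees with that of \cite{I}. If a simple module is captured, then $s=t$ and the module is $M_s$.

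\begin{lem}\label{arrows}
Let $M_1,\dots,M_m$ be a complete FHO sequence for a QP.
\begin{enumerate}
\item[(a)] Every simple module occurs in it, and $M_1$ and $M_m$ are simple.
\item[(b)] Suppose $S_i$ precedes $S_j$ and there are $d$ arrows $i\to j$. Then the terms of dimension $e_i+e_j$ are in bijection with $\mathbb P^{d-1}(K)$, which is empty for $d=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Every simple module is captured, so it occurs. A simple quotient of $M_1$ cannot come after $M_1$, so it is $M_1$. The argument for $M_m$ is dual.

(b) The modules $X$ of length two with top $S_i$ and socle $S_j$ are classified by $\mathbb P^{d-1}(K)$. For such an $X$, choose nonzero maps $f:M_s\to X$ and $g:X\to M_t$ with $s\le t$. If $gf=0$, their images are $S_j$ and $S_i$. This puts $S_j$ at a position $\le s$ and $S_i$ at a position $\ge t$, which is impossible. So $gf\ne0$, $s=t$ and $X\cong M_s$. Finally, a term with top $S_j$ and socle $S_i$ would have to follow $S_j$ and precede $S_i$.
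\end{proof}

\subsection{Rotation}

Suppose $\mu_k$ can be applied to $(Q,W)$, and let $S_k'$ be the simple module at $k$ for $\mu_k(Q,W)$. Perpendicular categories are taken with respect to $\Hom$. The next two lemmas extend those of \cite[Section 2]{I}; see also \cite{BIRS,BHIT}.

\begin{lem}\label{psi}
There is an equivalence $\psi:S_k^\perp\to{}^\perp S_k'$ with $\undim\psi X=\varphi_k^+\undim X$. It does not change vector spaces or morphisms at the vertices other than $k$.
\end{lem}

\begin{proof}
The Jacobian algebra of $\mu_k(Q,W)$ is isomorphic to that of the unreduced mutation \cite[Section 4]{DWZ}, so we work with the latter. Put $X_{\rm in}=\bigoplus_{i\to k}X_i$ and $X_{\rm out}=\bigoplus_{k\to j}X_j$. Let $X^\circ$ consist of the spaces and arrows away from $k$, together with a map $\delta:X_{\rm in}\to X_{\rm out}$ representing the paths of length two through $k$. The derivatives of $W$ with respect to these paths give a map $\gamma:X_{\rm out}\to X_{\rm in}$ depending only on $X^\circ$. The relations coming from arrows away from $k$ are the same conditions on $X^\circ$ for both algebras.

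An object of $S_k^\perp$ adds to $X^\circ$ a map $\alpha:X_{\rm in}\to X_k$ and an injection $\beta:X_k\to X_{\rm out}$ with
\[
\beta\alpha=\delta,\qquad\gamma\beta=0,\qquad\alpha\gamma=0 .
\]
An object of ${}^\perp S_k'$ adds a surjection $\beta^*:X_{\rm out}\to Y_k$ and a map $\alpha^*:Y_k\to X_{\rm in}$ with
\[
\beta^*\delta=0,\qquad\alpha^*\beta^*=-\gamma,\qquad\delta\alpha^*=0 .
\]
In each list the third equation is equivalent to $\delta\gamma=0$. So we pass from one to the other by taking $\beta^*=\operatorname{coker}\beta$ or $\beta=\ker\beta^*$. A passage through $k$ acts by $\delta$ or $-\gamma$, and $\gamma$ involves only paths of positive length. Hence both representations are nilpotent exactly when $X^\circ$ is.
\end{proof}

\begin{lem}\label{rot}
The sequence $S_k,M_2,\dots,M_m$ is a complete FHO sequence if and only if $\psi M_2,\dots,\psi M_m,S_k'$ is.
\end{lem}

\begin{proof}
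We claim that the first sequence is complete if and only if $M_2,\dots,M_m$ is weakly FHO in $S_k^\perp$ and captures all nonzero objects of $S_k^\perp$. Necessity is clear. Conversely, let $X\notin S_k^\perp$ and let $X_0\ne0$ be its largest submodule in $\add S_k$. Then $X/X_0\in S_k^\perp$. So $X$ maps nontrivially to $S_k$ if $X=X_0$, and to some $M_t$ otherwise. Thus $X$ is captured. The dual claim holds for the second sequence, and Lemma \ref{psi} identifies the two conditions.
\end{proof}

We call these operations \emph{forward} and \emph{backward rotation}.

\subsection{Green sequences}

\begin{lem}\label{past}
Suppose a green sequence $k_1,\dots,k_r$ can be applied to $(Q,W)$. The resulting QP has a weakly FHO sequence $N_1,\dots,N_r$ with the following properties, where $\cT={}^\perp(N_1\oplus\dots\oplus N_r)$.
\begin{enumerate}
\item[(i)] $C_r\undim N_s=-\beta_s$ for all $s$.
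\item[(ii)] $C_r\undim X\ge0$ for all $X\in\cT$.
\item[(iii)] The sequence captures all nonzero objects of $\cT^\perp$.
\end{enumerate}
The sequence for $k_1,\dots,k_r,k$ is $\psi N_1,\dots,\psi N_r,S_k'$.
\end{lem}

\begin{proof}
The case $r=0$ is trivial. Let $k$ be green at the next step. If $S_k\notin\cT$, then $S_k\in\cT^\perp$. By (iii) it is then some $N_s$, and $k$ is red by (i). So $S_k\in\cT$, all $N_s$ lie in $S_k^\perp$, and the new sequence is defined. Its torsion class is $\cT'=\psi(\cT\cap S_k^\perp)$. Properties (i) and (ii) follow from \eqref{cvec}.

For (iii), let $0\ne Y\in\cT'^\perp$, and let $Y_0=\psi X$ be its largest submodule in ${}^\perp S_k'$. Then $Y/Y_0\in\add S_k'$. The image of a map from $\cT$ to $X$ lies in $\cT\cap S_k^\perp$, so it is zero. Thus $X\in\cT^\perp$. If $Y_0=Y$, then $Y$ is captured by induction. Otherwise $Y$ maps onto the last term $S_k'$. It also receives a nonzero map from some $\psi N_s$ if $Y_0\ne0$, and from $S_k'$ if $Y_0=0$.
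\end{proof}

\begin{prop}\label{onetwo}
{\rm(a)} If an MGS can be applied to $(Q,W)$, its $c$-vectors satisfy condition {\rm(2)}.

\noindent{\rm(b)} If $W$ is nondegenerate, then {\rm(2)} implies {\rm(1)}. The MGS is the sequence of vertices used in $m$ successive forward rotations.
\end{prop}

\begin{proof}
(a) Since $C_m=-P$, Lemma \ref{past}(ii) gives $\cT=0$. So $N_1,\dots,N_m$ is complete. After $m$ backward rotations we have a complete FHO sequence for $(Q,W)$. Its $s$th term has dimension $\varphi^+_{k_1}\cdots\varphi^+_{k_{s-1}}e_{k_s}=\beta_s$.

(b) By Lemmas \ref{arrows}(a) and \ref{rot} we can rotate forward $m$ times, say at $k_1,\dots,k_m$. Then $\undim M_s=\varphi^+_{k_1}\cdots\varphi^+_{k_{s-1}}e_{k_s}$. These vectors are nonnegative, so by induction they are the $c$-vectors of a green sequence. The terms $N_s$ of the last rotated sequence satisfy $C_m\undim N_s=-\undim M_s$. They include all simple modules, so all columns of $C_m$ are red.
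\end{proof}

Call a QP, possibly with $2$-cycles, \emph{matched} if the $c$-vectors of some MGS of its matrix $B$ satisfy condition (2).

\begin{prop}\label{matched}
A matched QP has no $2$-cycles. It is obtained from some matched QP by applying an MGS.
\end{prop}

\begin{proof}
Let $(Q,W)$ be matched. Choose a nondegenerate QP $(Q^\circ,W^\circ)$ over $\mathbb C$ with the same matrix $B$. By Proposition \ref{onetwo}(a), the two QPs have complete FHO sequences with the same dimension vectors. Suppose $e_i$ precedes $e_j$, and let $d$ and $d^\circ$ count the arrows $i\to j$ in $Q$ and $Q^\circ$. By Lemma \ref{arrows}(b), $\mathbb P^{d-1}(K)$ and $\mathbb P^{d^\circ-1}(\mathbb C)$ have the same finite cardinality. So $d=d^\circ\le1$. Since the matrices agree, $Q=Q^\circ$.

Both sequences end in the same $S_k$. Rotating them backward gives complete FHO sequences for $\mu_k(Q,W)$ and $\mu_k(Q^\circ,W^\circ)$, again with equal dimension vectors. By Proposition \ref{onetwo}(b) for the second QP, the first is matched. Repeat this $m$ times. The MGS of the QP reached undoes the $m$ backward rotations, so it leads to $(Q,W)$.
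\end{proof}

\section{Semistability sets}

\subsection{Basic definitions}

For $\theta\in\mathbb R^n$ write $\theta(X)=\theta\cdot\undim X$. Let $\cW(\theta)$ be the category of modules $X$ with $\theta(X)=0$ and $\theta(X')\le0$ for all submodules $X'$. The \emph{wall} of a module $M\ne0$ is $D(M)=\{\theta\mid M\in\cW(\theta)\}$.

A point is \emph{generic} if $n-1$ of its coordinates are linearly independent over $\mathbb Q$. A \emph{generic green path} \cite{I} is a smooth path $\gamma:\mathbb R\to\mathbb R^n$ which lies in the open negative orthant for $t\ll0$ and in the open positive orthant for $t\gg0$. It is required to meet each $D(M)$ in finitely many points, all generic, and to satisfy $\gamma'(t)\cdot\undim M>0$ at these points.

The following lemma is the module-theoretic form of the mutation of scattering diagrams; compare \cite{Mou}.

\begin{lem}\label{transport}
Suppose $\mu_k$ can be applied and $\theta_k$ is nonzero with sign $\varepsilon$. Put $\theta'=(\varphi_k^\varepsilon)^T\theta$. There is an equivalence $\cW(\theta)\to\cW(\theta')$ which acts on dimension vectors by $\varphi_k^\varepsilon$.
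\end{lem}

\begin{proof}
Exchanging the two QPs if necessary, assume $\theta_k>0$, so that $\theta_k'<0$. Then $\cW(\theta)\subset S_k^\perp$ and $\cW(\theta')\subset{}^\perp S_k'$. Also $\theta'(\psi X)=\theta(X)$.

Let $X\in\cW(\theta)$ and $Y'\subset\psi X$. Let $\psi X''$ be the largest submodule of $Y'$ in ${}^\perp S_k'$. The corresponding map $X''\to X$ is injective away from $k$, hence injective because $X''\in S_k^\perp$. So $\theta'(Y')\le\theta'(\psi X'')=\theta(X'')\le0$.

Conversely, let $\psi X\in\cW(\theta')$ and $X'\subset X$. The map $\psi X'\to\psi X$ has kernel in $\add S_k'$. Its image $Y'$ therefore satisfies $\theta(X')\le\theta'(Y')\le0$.
\end{proof}

\subsection{Green paths}

The next proposition completes the proof of Theorem \ref{main}(a).

\begin{prop}
If $W$ is nondegenerate, conditions {\rm(1)} and {\rm(3)} are equivalent.
\end{prop}

\begin{proof}
Given an MGS, let $U_s$ be the cone on which all coordinates of $C_s^T\theta$ are negative. Then $U_0$ and $U_m$ are the negative and positive orthants. The cones $U_s$ and $U_{s+1}$ lie on the negative and positive sides of a common open facet $F_{s+1}\subset\beta_{s+1}^\perp$.

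By Lemma \ref{past}(i), $\theta\cdot\beta_r>0$ for $r\le s$ and $\theta\in U_s$. The same holds on $F_{s+1}$, since no $N_r$ is supported only at the green vertex $k_{s+1}$. Now $\theta\cdot\beta_r$ is coordinate $k_r$ of $C_{r-1}^T\theta$. So Lemma \ref{transport} applies $s$ times and gives $\cW(\theta)\cong\cW(C_s^T\theta)$. This category is zero on $U_s$ and is $\add S_{k_{s+1}}$ on $F_{s+1}$. A path through $U_0,\dots,U_m$ which crosses the facets transversally at generic points therefore satisfies (3).

Conversely, assume (3), and put $t_0=-\infty$, $t_{m+1}=\infty$. We prove the following by induction on $s$. The vectors $\beta_1,\dots,\beta_s$ are the $c$-vectors of a green sequence. The path $\gamma_s=C_s^T\gamma$ satisfies $\cW(\gamma_s(t))\cong\cW(\gamma(t))$ for $t>t_s$, with dimension vectors related by $C_s$. Its coordinates are negative on $(t_s,t_{s+1})$. It suffices to check this last point near $t_s$, because a coordinate of $\gamma_s$ can vanish only when $\gamma$ meets a wall. The case $s=0$ is then clear.

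Let $s<m$. At $t_{s+1}$ the coordinates of $\gamma_s$ are nonpositive and $\cW(\gamma_s)\neq0$. So some coordinate $k$ vanishes, and by genericity only one does. Thus $\cW(\gamma_s(t_{s+1}))=\add S_k$ and $\beta_{s+1}=C_se_k$. The function $\gamma(t)\cdot\beta_{s+1}$ has positive derivative at each of its zeros in $(t_s,\infty)$, so it is positive for $t>t_{s+1}$. Lemma \ref{transport} gives the equivalence for $s+1$. Also $\gamma_{s+1}=(\varphi_k^+)^T\gamma_s$ is negative just after $t_{s+1}$. This completes the induction.

For large $t$, $\gamma(t)$ is positive and $C_m^T\gamma(t)$ is negative. So $C_m$ has no green column.
\end{proof}

\subsection{Degenerate potentials}

Let $u,t$ be vertices of the tree of seeds of a skew-symmetric matrix. Write $C^u_t$ for the $c$-matrix of $t$ when $u$ is the initial seed. Let $U^u_t$ be the cone on which all coordinates of $(C_t^u)^T\theta$ are negative.

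\begin{lem}[Nakanishi--Zelevinsky]\label{NZ}
If $\theta\in U^u_t$, then $\theta_k\ne0$ for all $k$. If $\varepsilon$ is the sign of $\theta_k$, then $C_t^{\mu_ku}=\varphi_k^\varepsilon C^u_t$, where $\varphi_k^\varepsilon$ is formed at $u$.
\end{lem}

Indeed, $(C^u_t)^{-1}$ is again a $c$-matrix \cite[Theorem 1.2]{NZ}. So its $k$th column has a sign, which is opposite to that of $\theta_k$. The formula is then \cite[Proposition 1.4]{NZ}.

\begin{proof}[Proof of Theorem \ref{main}(b)]
The idea is that a $2$-cycle puts a wall inside one of the cones $U_t^u$. Carrying this wall back along an MGS produces a module of negative dimension.

Suppose some matched QP over $K$ is degenerate. Among all matched QPs, choose one, $(Q,W)$, and a shortest mutation sequence $\mathbf p$ producing a $2$-cycle. Let $t$ be its seed and $t'=\mu_{\mathbf p}t$.

By Proposition \ref{matched}, $(Q,W)$ is reached by an MGS from a matched QP at a seed $u$. So $C^u_t=-P$ and $B_t=P^TB_uP$, where $Pe_k=e_{\pi(k)}$. Put $u'=\mu_{\pi(\mathbf p)}u$. Consider the route from $t'$ back to $t$, back along the MGS to $u$, and along $\pi(\mathbf p)$ to $u'$. All its mutations can be applied to the QP at $t'$. For the last part this follows from the minimality of $\mathbf p$.

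We claim that $C^{u'}_{t'}=-P$; this is the mutation invariance of reddening sequences \cite{Mu}. By induction it suffices to treat one mutation $\mu_k$. We have
\[
C^u_{\mu_kt}=-P\varphi_k^-=-\varphi^-_{\pi(k)}P .
\]
Column $k$ of this matrix is $e_{\pi(k)}$, so $\theta_{\pi(k)}<0$ on its cone. By Lemma \ref{NZ}, moving the initial seed to $\mu_{\pi(k)}u$ multiplies the matrix on the left by $\varphi^-_{\pi(k)}$. This proves the claim.

Let $(b_{ij})$ be the matrix at $t'$. Label the vertices $i,j$ of a $2$-cycle there so that $b_{ij}\le0$. There is an arrow $i\to j$, hence a module $X$ of length two with top $S_i$ and socle $S_j$. Put
\[
\theta_i=1,\qquad\theta_l=-1-[b_{il}]_+\quad(l\ne i).
\]
Then $X\in\cW(\theta)$. Also $\theta\in U^{t'}_{t''}$ for $t''=\mu_it'$, since $C^{t'}_{t''}=\varphi_i^+$. We use $t''$ only as a seed and do not mutate the QP at $i$.

Carry $\theta$ and $X$ along the route by Lemma \ref{transport}. By Lemma \ref{NZ}, $\theta$ stays in the cone of $t''$, so the lemma applies at every step. Moreover, at each step $\undim X$ and the $c$-matrix of $t''$ are multiplied by the same matrix. At $u'$ we therefore obtain a module of dimension
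\[
C^{u'}_{t''}(C^{t'}_{t''})^{-1}(e_i+e_j)=-P\varphi_i^-\varphi_i^+(e_i+e_j).
\]
The maps $\varphi_i^\pm$ fix the $j$th coordinate, so coordinate $\pi(j)$ of this vector is $-1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{test}]
If the MGS can be applied, then $W$ is nondegenerate by Proposition \ref{onetwo}(a) and Theorem \ref{main}(b). The converse is clear. Over an infinite field, \cite[Proposition 7.3]{DWZ} gives a nonzero polynomial in finitely many coefficients of $W$ whose nonvanishing ensures that a given finite sequence can be applied. Choose these coefficients accordingly and set all others to zero.
\end{proof}

\section{Maximal length MGSs}

From now on $K$ is algebraically closed. Let $\cD$ be the bounded derived category of a Dynkin quiver, $F=\tau^{-1}[1]$, and $\cC=\cD/F$ the cluster category \cite{BMRRT}. Let $\Lambda$ be the endomorphism algebra of a cluster-tilting object $T$. It is the Jacobian algebra of a nondegenerate QP \cite{BIRS}. The functor $\Ext^1_\cC(T,-)$ is full and identifies the indecomposable objects outside $T$ with the indecomposable $\Lambda$-modules \cite{BMR}. These are all bricks, since indecomposable objects of $\cC$ have endomorphism ring $K$.

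Write $X\lto X'$ if there is a nonzero morphism of $\Lambda$-modules from $X$ to $X'$. A set of indecomposable modules is \emph{acyclic} if $\lto$ has no cycle through two or more of its members. An acyclic set can be ordered to be weakly FHO and then completed. So by Theorem \ref{main}, $\ell(Q)$ is the maximal size of an acyclic set.

\subsection{Tilted algebras and lifts}

A \emph{lift} $\wt T$ of $T$ is a choice of a preimage in $\cD$ for each summand. An indecomposable $X$ outside $T$ is \emph{concentrated} if it has a preimage $\wt X$ with $\Ext^1_\cD(F^r\wt T,\wt X)=0$ for all $r\ne0$.

\begin{lem}\label{lift}
{\rm(a)} The concentrated objects form an acyclic set.

\noindent{\rm(b)} Suppose the Auslander--Reiten quiver of $\cD$ has no path from a summand of $\wt T[1]$ to a summand of $\wt T$. Then $\Gamma=\End_\cD(\wt T)$ is tilted with relation-extension $\Lambda$, and the concentrated objects are $\Gamma$-modules.
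\end{lem}

\begin{proof}
(a) If $X\lto X'$, some map $\wt X\to F^r\wt X'$ is nonzero on $\bigoplus_s\Ext^1_\cD(F^s\wt T,-)$. This forces $r=0$, and $\cD$ has no cycles.

(b) Let $\mathcal S$ be the set of successors of $\wt T$. The objects $X\in\mathcal S$ with $\tau X\notin\mathcal S$ form a slice. So $\mathcal S\setminus\mathcal S[1]$ is the set of indecomposable modules over a hereditary algebra. By assumption it contains $\wt T$, which is therefore a tilting module. By \cite{ABS}, $\Lambda=\Gamma\ltimes\Hom_\cD(\wt T,F\wt T)$ is the relation-extension of $\Gamma$. The second summand annihilates concentrated modules.
\end{proof}

The indecomposable $\Gamma$-modules form an acyclic set, since $\Gamma$ is representation-directed \cite{I}. So Theorem \ref{conj} will follow if we find a lift as in (b) with at least $\ell(Q)$ concentrated objects.

\subsection{Morphisms in types $A$ and $D$}

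We use the polygon models of \cite{CCS,S}, written in coordinates.

In type $A_n$ put $N=n+3$. The indecomposable objects of $\cD$ are the pairs $(p,q)$ with $2\le q-p\le N-2$. We have $F(p,q)=(q,p+N)$, and
\begin{equation}\label{extA}
\Ext^1_\cD((u,w),(p,q))\ne0\iff p<u<q<w<p+N .
\end{equation}
The indecomposable objects of $\cC$ are the diagonals of an $N$-gon, and $T$ is a triangulation.

In type $D_n$ the indecomposable objects of $\cD$ are the \emph{arcs} $(p,q)$ with $2\le q-p\le n-1$, and the \emph{radii} $(p)^\pm$, which have coordinates $(p,p+n)$. The functor $F$ adds $n$ to both coordinates. Two radii of the same sign have no extensions. Otherwise
\begin{equation}\label{extD}
\Ext^1_\cD((u,w),(p,q))\ne0\iff p<u<q<w\ \text{ or }\ u<p+n<w<q+n .
\end{equation}

In both types, each arrow of the Auslander--Reiten quiver raises one coordinate by $1$. The translation $\tau$ lowers both coordinates by $1$ and changes the sign of a radius, and $[1]=\tau F$. Two objects of $\cC$ \emph{cross} if they have a nonzero extension. There are exchange triangles
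\begin{gather*}
(q,q+2)\to(p,q)\to(p,q+1),\qquad(p,p+2)\to(p,q)\to(p+1,q),\\
(q)^\mp\to(p,q)\to(p)^\pm .
\end{gather*}

\begin{lem}\label{slide}
Let $Y$ be an indecomposable summand of $T$.
\begin{enumerate}
\item[(a)] In type $A$, suppose $X$ crosses $Y$. If $X'$ is obtained by moving the ends of $X$ forward without reaching an end of $Y$, then $X\lto X'$.
\item[(b)] In type $D$, let $Y=(u,w)$ be an arc and $u<v\le v'<w$. If $w<p\le p'<u+n$, then $(v,p)\lto(v',p')$ and $(p-n,v)\lto(p'-n,v')$. If $w<p\le u+n$ and $w\le p'<u+n$, then $(v,p)\lto(p'-n,v')$.
\item[(c)] In type $D$, let $Y=(c)^+$ and $p\le p'<c<q\le q'$. Then $(p,q)\lto(p',q')$, where $(p,p+n)$ is read as $(p)^-$.
\end{enumerate}
\end{lem}

\begin{proof}
If $X''\to X\to X'$ is a triangle and $Y$ does not cross $X''$, then $\Ext^1_\cC(Y,X)\to\Ext^1_\cC(Y,X')$ is injective. In each case the first object crosses $Y$, so it suffices to connect the two objects by maps which are injective on $\Ext^1_\cC(Y,-)$.

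The first two exchange triangles let us move an end one step forward, unless it arrives at an end of $Y$. This proves (a) and the first statement of (b). For the second, use $(v,p)\to(v)^+\to(p'-n,v)$ and then move $v$ to $v'$. For these two maps $X''$ is $(p)^-$ and $(p'+1)^+$, and neither crosses $Y$.

In (c), move $p$ first and then $q$. If we start at a radius, the first step is the left almost split map $(p)^-\to(p+1,p+n)$. It is injective on $\Ext^1_\cC(Y,-)$ because $Y\ne(p+1)^+$. If we end at a radius, the last step has $X''=(q'-1)^+$, which does not cross $Y$.
\end{proof}

In type $D$, after changing all signs if necessary, the radii in $T$ are of one of two kinds. Either they are $(c_1)^+$ and $(c_1)^-$, and we put $k=1$, or they are $(c_1)^+,\dots,(c_k)^+$ with $k\ge2$ and $c_1<\dots<c_k<c_1+n$. Put $c_{j+k}=c_j+n$. We call these vertices \emph{radial} and call $[c_j,c_{j+1}]$ \emph{sector} $j$. Let $V_j$ be its set of interior vertices and $a_j=|V_j|$. The arcs of $T$ triangulate the sectors. If $k\ge2$ and $a_j>0$, they include $(c_j,c_{j+1})$.

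Let $\Pi$ be the $N$-gon in type $A$. In type $D$ with $k\ge2$, let $\Pi$ be the polygon whose vertices are the integers in $[c_1,c_k]$ followed by $\infty$. It is triangulated by $T$, with $(c_j)^+$ joining $c_j$ to $\infty$. By Lemma \ref{slide}(b) and (c), statement (a) holds for all chords $X,X'$ of $\Pi$ which do not end at $\infty$.

\subsection{Upper bound at a triangle}

Each side of a triangle of $T$ in $\Pi$ cuts off a \emph{branch} $V$. It consists of the vertices strictly beyond that side, in their forward order. Each $v\in V$ is the apex of a unique triangle in the branch. Let $I_v$ be the closed interval of vertices containing $v$ which is spanned by the base of that triangle. Two vertices $v,v'\in V$ are \emph{separated} if $v\notin I_{v'}$ and $v'\notin I_v$. The same definitions apply to $V_j$ in type $D$, also when $k=1$. We write $[v,p]$ for the chord with ends $v,p$.

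Fix an acyclic set $E$. Let $G_V$ be the graph on $V$ whose edges are the separated pairs joined by a chord in $E$. Choose a maximal matching in $G_V$. The matched pairs and the unmatched vertices are called \emph{classes}. Vertices other than $\infty$ which lie strictly on the other side of the base of $V$ are \emph{outer}. They are ordered by going forward from $V$. Write $X\Rightarrow X'$ if there is a $\lto$-path from $X$ to $X'$ inside $E$.

\begin{lem}\label{class}
Let $v,v'$ belong to one class, and let $[v,p],[v',p']\in E$ with $p,p'$ outer. If $p\le p'$ or $v>v'$, then $[v,p]\Rightarrow[v',p']$.
\end{lem}

\begin{proof}
If $v\le v'$ and $p\le p'$, apply Lemma \ref{slide} to the base of $V$. If $v>v'$, apply it to the bases of $I_v$ and $I_{v'}$ to get $[v,p]\lto[v,v']\lto[v',p']$.
\end{proof}

Now consider the three branches at one triangle. A chord is \emph{critical} if it joins two different branches or two separated vertices of one branch. Let $e$ be the number of critical chords in $E$. Two classes are \emph{joined} if a chord in $E$ has an end in each. The counting below is modelled on the matching proof of Mantel's theorem.

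\begin{lem}\label{mantel}
\begin{enumerate}
\item[(a)] If $V$ has $\mu$ matched pairs, $G_V$ has at most $\mu(|V|-\mu)$ edges.
\item[(b)] Two classes in different branches are joined by at most one chord.
\item[(c)] No three classes, one in each branch, are pairwise joined.
\item[(d)] Suppose the branches have $s$ vertices in total, and $h$ is the largest number of classes in a branch. Then $e\le h(s-h)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $p<q<r$ are pairwise separated, the bases of $I_p,I_r,I_q$ give $[p,q]\lto[p,r]\lto[q,r]\lto[p,q]$. So $G_V$ has no triangle. Hence there is at most one edge between an unmatched vertex and a matched pair, and there are at most two between two matched pairs. Unmatched vertices are not adjacent. The total is at most $\mu+\mu(|V|-2\mu)+2\binom\mu2=\mu(|V|-\mu)$.

(b) Let $X=[v,w]$ and $X'=[v',w']$ be two such chords. Renaming if necessary, we may assume $v>v'$. Then $X\Rightarrow X'$ by Lemma \ref{class}. That lemma also gives $X'\Rightarrow X$, using the first branch if $w'\le w$ and the second if $w'>w$. This contradicts acyclicity.

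(c) Number the branches in forward order and let $X_{12},X_{23},X_{31}$ be the joining chords. Lemma \ref{class} gives $X_{12}\Rightarrow X_{31}\Rightarrow X_{23}\Rightarrow X_{12}$.

(d) Let $h\ge h_2\ge h_3$ be the numbers of classes. Each of the $hh_2h_3$ triples in (c) contains an unjoined pair, and each pair lies in at most $h$ triples. So at most $h(h_2+h_3)$ chords of $E$ join different branches. By (a), there are at most $h(s-h-h_2-h_3)$ other critical chords in $E$.
\end{proof}

\subsection{Type $A$}

\begin{proof}[Proof of Theorem \ref{conj} in type $A_n$]
Draw the polygon as a regular one and choose a triangle of $T$ containing its centre. Its branches have sizes $a\ge b\ge c$, with $a+b+c=n$ and $a\le(n+1)/2$. Label the vertices so that the base of the largest branch is $Y=(0,a+1)$.

Call a diagonal \emph{bad} if its ends are separated vertices on one of the two sides of $Y$. Let $\sigma$ be the number of separated pairs in the three branches. Then there are $\sigma+bc$ bad diagonals. Each bad diagonal joins the two branches facing away from $Y$ of a unique triangle, and all such chords are bad. Since $a\le(n+1)/2$, these two branches are the two smallest at that triangle. Triangles with three nonempty branches correspond to $3$-cycles of $Q$, and the branch sizes are the sizes of the three components. So $\sigma+bc=\sum_\Delta b_\Delta c_\Delta$.

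There are $\sigma+ab+ac+bc$ critical chords, and none is in $T$. In Lemma \ref{mantel}(d) we have $h\le a\le(n+1)/2$, so
\[
e\le h(n-h)\le a(n-a)=ab+ac .
\]
Thus $E$ omits at least $\sigma+bc$ of the $\binom{n+1}2$ indecomposable modules.

Lift each diagonal $(u,w)$ of $T$ in $[0,a+1]$ to itself, and each one in $[a+1,N]$ to $(w-N,u)$. The two rules agree on $Y$. A diagonal crossing $Y$ can be written $(p,q)$ with $a+1-N<p<0<q<a+1$, and it is concentrated by \eqref{extA}. Now take a diagonal outside $T$ which neither crosses $Y$ nor is bad. The diagonals of $T$ which cross it all enclose the same one of its two ends. So it too is concentrated.

Finally, suppose there is a path from $(p,q)[1]=(q-1,p+N-1)$ to $(p',q')$, where $(p,q)$ and $(p',q')$ are summands of $\wt T$. Then $p'\ge q-1\ge1$, so $q'\le a+1$. But $p\ge a+3-N$ gives $q'\ge p+N-1\ge a+2$. So there is no such path, and Lemma \ref{lift}(b) applies.
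\end{proof}

\subsection{Type $D$}

Let $\sigma$ be the total number of separated pairs in $V_1,\dots,V_k$. Suppose $x<y<x+n$ are nonradial vertices which, modulo $n$, are separated or lie in different sectors. Lemma \ref{slide}(b) for the bases of $I_x$ and $I_y$ gives
\begin{equation}\label{two}
(x,y)\lto(y,x+n)\lto(x,y).
\end{equation}

Choose a \emph{base sector} and number it $0$. Label each of the sectors $1,\dots,k-1$ either \emph{out} or \emph{in}. Sector $0$ counts as out and its translate, sector $k$, counts as in. Let $\cL$ consist of the following objects, omitting those in $T$:
\begin{itemize}
\item all radii $(p)^+$, and the radii $(p)^-$ with $c_0\le p\le c_1$;
\item the arcs within one sector whose ends are not separated;
\item the arcs $(p,q)$ in $[c_0,c_{k+1}]$, not within one sector, such that $p$ is radial or in an out sector, and $q$ is radial or in an in sector.
\end{itemize}
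Lift the radii of $T$ to $c_1,\dots,c_k$. Lift the arcs of $T$ in an in sector $j$ to $[c_j,c_{j+1}]$, and those in an out sector $j$ to $[c_{j+k},c_{j+k+1}]$. By \eqref{extD}, all objects of $\cL$ are concentrated. So $\cL$ is acyclic.

If $k=1$, then $|\cL|=n(n-1)-\sigma$. If $k\ge2$, we claim that
\begin{equation}\label{count}
|\cL|=\kappa+\binom{a_0}2+a_0\Big(2k-1+\sum_j a_j\Big)+\sum_{j\text{ out}}(k-j)a_j+\sum_{j\text{ in}}ja_j+\sum_{\substack{j<j'\\ j\text{ out},\ j'\text{ in}}}a_ja_{j'},
\end{equation}
where $j,j'$ run from $1$ to $k-1$ and
\[
\kappa=\binom k2+n-1-\sigma+\sum_{j=0}^{k-1}\binom{a_j}2 .
\]
To see this, count the $n$ summands of $T$ and the $n$ boundary edges as well, and subtract $2n$ at the end. There are $n+a_0+2$ radii and $\binom k2+2k-3$ pairs with two radial ends. There are $\sum_{j=0}^{k-1}\big(2a_j+\binom{a_j}2\big)-\sigma$ further pairs within one sector. A vertex of $V_j$ has $2k-2$, $k-j$ or $j$ further radial partners, according as $j$ is $0$, out or in. The remaining terms of \eqref{count} count the arcs with two nonradial ends.

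For $1\le g\le k$, let $\cL_g$ be the set obtained by labelling the sectors $j<g$ out and the others in.

\begin{lem}\label{tiltD}
The lift for $\cL_g$ satisfies the hypothesis of Lemma \ref{lift}(b) if $a_0>0$ or $1<g<k$.
\end{lem}

\begin{proof}
The lifted arcs lie in $[c_g,c_g+n]$. The shift adds $n-1$ to both coordinates, and $c_k=c_1+n-1-a_0$. So there is no path from a shifted arc to an arc. A path from a shifted arc to a radius requires $c_g+n-1\le c_k$, which forces $g=1$ and $a_0=0$. A path from a shifted radius to an arc requires $c_1+2n-1\le c_g+n$, which forces $g=k$ and $a_0=0$. A path from a shifted radius to a radius would join two objects with equal coordinates and opposite signs, which is impossible.
\end{proof}

\begin{thm}\label{thmD}
Theorem \ref{conj} holds in type $D_n$. If $k=1$, then $\ell(Q)=n(n-1)-\sigma$. If $k\ge2$, then $\ell(Q)$ is the maximum of $|\cL_g|$, given by \eqref{count}, over all base sectors and all $g$.
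\end{thm}

For the oriented $n$-cycle we have $k=n$ and all $a_j=0$. The formula then gives $\binom n2+n-1$, as in \cite{AI}.

\begin{proof}
Let $E$ be an acyclic set of maximal size. If $k=1$, then $E$ omits at least $\sigma$ modules by \eqref{two}, and Lemma \ref{tiltD} finishes the proof. Assume $k\ge2$.

\medskip\noindent\emph{Step 1: choice of the base sector.}
An arc or a radius of sign $-$ \emph{covers} sector $j$ if it has a preimage $(p,q)$ with $p<c_j<c_{j+1}<q$. Suppose every sector is covered by an element of $E$. For each $j$ choose such a preimage $X_j=(p,q)$ with $q$ maximal. Let $c_{j'}$ be the last radial vertex before $q$, and write $X_{j'}=(p',q')$. Then $q'>q$, so $p'>p$ by the choice of $X_j$. Lemma \ref{slide}(c) gives $X_j\lto X_{j'}$. These objects are distinct in $\cC$ because $p<p'<p+n$. Iterating gives a cycle in $E$, a contradiction.

So some sector is uncovered. Take as base an uncovered sector with the most interior vertices, and put $a=a_0$. Every element of $E$, other than a radius of sign $+$, then has a preimage in $[c_0,c_{k+1}]$.

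\medskip\noindent\emph{Step 2: objects outside $\Pi$.}
Consider the objects outside $T$ which are radii of sign $+$ or have a preimage in $[c_0,c_{k+1}]$. Those which are not arcs within $[c_1,c_k]$ are called \emph{peripheral}. We partition them into \emph{groups}:
\begin{itemize}
\item pairs $\{(x,y),(y,x+n)\}$ as in \eqref{two} with $x\in V_0$ and $y<c_k$;
\item pairs $\{(c_0,y),(y,c_{k+1})\}$ with $y\in[c_1,c_k]$ nonradial;
\item singletons, for all remaining peripheral objects.
\end{itemize}
Each $\cL_g$ contains exactly one member of each group. By \eqref{two}, $E$ contains at most one member of each pair of the first kind.

Suppose $E$ contains both members of a pair of the second kind, with $y\in V_j$. If some $X\in E$ covered sector $j$, Lemma \ref{slide} would give
\[
(c_0,y)\lto X\lto(y,c_{k+1})\lto(c_0,y).
\]
So sector $j$ is uncovered. The two arcs cover all sectors other than $0$ and $j$, so $j$ is unique. Hence at most $a_j\le a$ pairs are contained in $E$. On the other hand, the $a$ singletons $(x)^-$ with $x\in V_0$ cover sector $j$, so they are not in $E$.

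Let $f$ be the number of groups which miss $E$ and consist of arcs between some $x\in V_0$ (or $x+n$) and some $y\in[c_1,c_k]$. In every case, the number of peripheral elements of $E$ is at most the number of groups minus $f$.

Choose $1\le i<k$ with $c_i\le(c_1+c_k)/2\le c_{i+1}$. The triangle $(c_i,c_{i+1},\infty)$ has branches
\[
L=[c_1,c_i),\qquad Z=V_i,\qquad R=(c_{i+1},c_k].
\]
Let $l,z,r$ be their sizes and $l',z',r'$ their numbers of classes. Put
\[
\mu=z-z',\quad\lambda=\max(l,r),\quad\rho=\min(l,r),\quad\lambda'=\max(l',r'),\quad\rho'=\min(l',r').
\]
By the choice of $i$, $\lambda\le(l+z+r+1)/2$. Let $\nu$ be the number of groups plus the number of noncritical arcs within $[c_1,c_k]$ which are not in $T$. The sets $\cL_i$ and $\cL_{i+1}$ contain all these noncritical arcs. Their critical chords are those joining $L$ to $Z\cup R$, and those joining $L\cup Z$ to $R$, respectively. Therefore
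\begin{equation}\label{nu}
|E|\le\nu+e-f,\qquad|\cL_i|=\nu+l(z+r),\qquad|\cL_{i+1}|=\nu+r(z+l).
\end{equation}
We will show that $e-f\le\lambda(\rho+z)$. If $z'\le\lambda'$, this follows from Lemma \ref{mantel}(d), since $h=\lambda'\le\lambda$. So assume $z'>\lambda'$.

\medskip\noindent\emph{Step 3: arcs from the base sector.}
Let $x\in V_0$ and let $\zeta$ be a class in $Z$. By Lemma \ref{slide}(b), Lemma \ref{class} remains valid for $Z$ when we add $x+n$ and $x$ to the outer vertices, in the order $R$, $x+n$, $x$, $L$.

At most one arc of $E$ joins $\zeta$ to $x$ or $x+n$. Indeed, two such arcs with the same outer end give a cycle by Lemma \ref{class}. Two arcs $(v,x+n)$ and $(x,v')$ give the cycle $(v,x+n)\Rightarrow(x,v')\lto(v,x+n)$.

Call a class in $Z$ \emph{deficient} for $x$ if no such arc exists. Call a class in $L$ or $R$ \emph{deficient} for $x$ if it contains a vertex $y$ such that some group of arcs between $x$ and $y$ misses $E$. If $f'$ counts the pairs consisting of an $x\in V_0$ and a class deficient for $x$, then
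\[
f\ge a\mu+f'.
\]

We claim that if $\zeta$ is joined to classes $\xi$ in $L$ and $\eta$ in $R$, then one of $\xi,\zeta,\eta$ is deficient for $x$. Let $(y,v_1)$ and $(v_2,y')$ be the joining arcs, and suppose $\zeta$ is not deficient.

First suppose $(x,v)\in E$ with $v\in\zeta$. Then $(v_2,y')\Rightarrow(x,v)$ by Lemma \ref{class}. By Lemma \ref{slide}(c),
\[
(x,v)\lto(x,y')\lto(v_2,y'),
\]
so $(x,y')\notin E$. If $y'$ is radial, this arc is a singleton group. If $y'$ is not radial, Lemma \ref{slide}(b) gives
\[
(x,v)\lto(y',x+n)\lto(v_2,y'),
\]
so the other member of the group is not in $E$ either. Thus $\eta$ is deficient.

Now suppose $(v,x+n)\in E$. Then $(v,x+n)\Rightarrow(y,v_1)$. We have $(y,v_1)\lto(y,x+n)\lto(v,x+n)$, and if $y$ is not radial we also have $(y,v_1)\lto(x,y)\lto(v,x+n)$. So $\xi$ is deficient. This proves the claim.

\medskip\noindent\emph{Step 4: counting.}
Let $f''$ be the number of unjoined pairs of classes in different branches. We show that
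\begin{equation}\label{ff}
f'+f''\ge\rho'\min(z',\lambda'+a).
\end{equation}
This is trivial if $\rho'=0$. Otherwise, let $\omega$ be the proportion of triples $(\xi,\zeta,\eta)$ in which $\zeta$ is joined to both $\xi$ and $\eta$. At least $(1-\omega)\rho'z'$ unjoined pairs involve $Z$. By Lemma \ref{mantel}(c), at least $\omega\rho'\lambda'$ unjoined pairs involve $L$ and $R$. Every branch has at least $\rho'$ classes, so by Step 3 at least $\omega\rho'$ classes are deficient for each $x$. Adding these bounds gives \eqref{ff}.

By Lemma \ref{mantel}(a) and (b),
\[
e\le\lambda'(l+r-\lambda'-\rho')+\mu z'+z'(\lambda'+\rho')+\lambda'\rho'-f''.
\]
Put $d=z'-a$. Combining the last inequality with \eqref{ff} and $f\ge a\mu+f'$ gives
\begin{equation}\label{key}
e-f\le\lambda'(l+r+z'-\lambda')+\mu d+\rho'[d-\lambda']_+ .
\end{equation}
If $d\le\lambda$, the right side is at most
\[
\lambda'(\lambda+\rho+z'-\lambda')+\mu\lambda+\rho(\lambda-\lambda')=\lambda(\rho+z)-(\lambda-\lambda')(z'-\lambda')\le\lambda(\rho+z),
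\]
as required.

\medskip\noindent\emph{Step 5: the case $d>\lambda$ does not occur.}
If $d>\lambda$, the right side of \eqref{key} equals
\[
\lambda'(l+r-\lambda'-\rho')+d(\lambda'+\rho'+\mu)+a\lambda',
\]
which is at most $d(l+r+\mu)+a\lambda$.

We compare $E$ with the set $\cL'$ which has sector $i$ as its base. We label the old sectors $1,\dots,i-1$ out and all others, including the old base, in. Let $s=\sum_{j\ne0,i}a_j$ be the number of nonradial vertices in $L\cup R$, so that $l+r=s+k-2$. From \eqref{count} and \eqref{nu},
\begin{align*}
\nu&=\kappa+\tbinom a2+a(2k-1+z+s)+z+s-(i-1)(k-1-i)+\textstyle\sum_j|j-i|a_j,\\
|\cL'|&=\kappa+\tbinom z2+z(2k-1+a+s)+(k-i)a+\textstyle\sum_j|j-i|a_j,
\end{align*}
where $j$ runs from $1$ to $k-1$. Now $2k-1+s\ge l+r+3$, $k-i\ge1$, and $s\le2\lambda<2(z-a)$. Hence
\[
|\cL'|-\nu>\tbinom z2-\tbinom a2+(z-a)(l+r).
\]
Since $z-a=d+\mu$, we have $\binom z2-\binom a2=a(d+\mu)+\binom{d+\mu}2\ge a\lambda+d\mu$. So
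\[
|\cL'|>\nu+d(l+r+\mu)+a\lambda\ge|E|,
\]
which contradicts the maximality of $E$.

\medskip\noindent\emph{Step 6: conclusion.}
By \eqref{nu}, $|E|=|\cL_g|$ for $g=i$ or $g=i+1$. If $a>0$, Lemma \ref{tiltD} applies. Suppose $a=0$. Then $k\ge3$, because for $k=2$ sector $1$ would be too long to be covered and would have more interior vertices than the base. By \eqref{count}, $|\cL_1|\le|\cL_2|$ and $|\cL_k|\le|\cL_{k-1}|$. So we may take $1<g<k$, and Lemma \ref{tiltD} applies again.
\end{proof}

\end{document}
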